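\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Sy{\mathbb{S}}
\newcommand\D{\mathcal{D}}
\newcommand\Ent{\mathcal{O}}
\newcommand\Sol{\mathrm{Sol}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathsf{id}}
\newcommand\DiLL{\mathsf{DiLL}}
\newcommand\SDiLL{\mathsf{SDiLL}}
\newcommand\MALL{\mathsf{MALL}}
\newcommand\der{\mathsf{d}}
\newcommand\contr{\mathsf{c}}
\newcommand\w{\mathsf{w}}
\newcommand\p{\mathsf{p}}
\newcommand\m{\mathsf{m}}
\newcommand\bd{\bar{\mathsf{d}}}
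\newcommand\bc{\bar{\mathsf{c}}}
\newcommand\bw{\bar{\mathsf{w}}}
\newcommand\sol{\mathsf{sol}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\rl[3]{\dfrac{#1}{#2}\;{\scriptstyle #3}}

\title{Higher-Order Linear Logic Graded by Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuvart, Kerjean and Mirwasser graded differential linear logic by linear partial differential operators with constant coefficients, with composition as the sum of grades. Their logic has no promotion, and they asked for a product of grades and a higher-order model. We give both. The operators embed in a semiring of algebraic cycles whose unit is the differential. This semiring grades a linear exponential comonad on K\"othe spaces, in which equations are applied and solved at every type. A sequent calculus derives all the graded rules, promotion included. It enjoys cut elimination, and the model is fully abstract for it. We give up one reduction of the original promotion-free system, and we prove that this is unavoidable: that reduction makes all grades isomorphic in every model. We also show that our promotion is compatible with a linear system exactly when the system is equivalent to one with constant coefficients.
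\end{abstract}

\maketitle

\section{Introduction}

The exponential of linear logic~\cite{Gir87} can be graded, so that it records how a hypothesis is used. It can also be given rules that differentiate proofs. Breuvart, Kerjean and Mirwasser~\cite{BKM} joined the two ideas by taking differential operators as grades. Their aim is a Curry--Howard correspondence in which a type carries a differential equation and a proof applies or solves it. Their system stops at first order: it has no promotion, and so it cannot compose non-linear programs. This paper constructs a higher-order system.

\subsection{Historical context}
Indexed exponentials began with bounded linear logic~\cite{GSS}. In its modern form~\cite{BGMZ,GS,BP}, the indices lie in a semiring. Contraction adds them and promotion multiplies them. Differential linear logic ($\DiLL$)~\cite{ER,Ehr18} came from vector space models, the first being Ehrhard's K\"othe spaces~\cite{Ehr02}. Its codereliction takes the differential of a proof at $0$.

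Kerjean~\cite{Ker} replaced this differential by a fixed linear partial differential operator with constant coefficients (LPDOcc). The logic of~\cite{BKM} allows all such operators, and adds them by composing them. Section~5.2 of that paper lists what is missing for promotion. One needs a semiring that contains the operators and has the differential as its unit. One needs a meaning for the grades on infinite-dimensional spaces. Finally, one needs a substitute for the chain rule. Graded differential categories~\cite{LV,Vie} do have promotion, but to our knowledge none of their known examples involves differential equations.

\subsection{Contributions}
Fix $n\geq1$. Let $\D$ be the monoid, under composition, of non-zero LPDOcc in $n$ variables with complex coefficients. We take them up to a non-zero scalar factor.

\begin{mainthm}
There is a commutative semiring $\Sy$, whose additive monoid contains $(\D,\circ)$ and whose unit is the system $du=0$, with the following properties.
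\begin{enumerate}
\item The $*$-autonomous category of complex K\"othe spaces carries an $\Sy$-graded linear exponential comonad, with graded coweakening, cocontraction and coderelictions. At grade $1$ it is the usual model of $\DiLL$.
\item At every type $A$, natural maps apply an operator $D\in\D$ and solve the equation $D(\partial)v=u$. There is a natural isomorphism $\oc_{D\circ E}A\cong\oc_DA\otimes\oc_EA$. The modality $\oc_D$ coerces to $\oc_E$ if and only if $E$ divides $D$.
\item A sequent calculus extending $\DiLL$ derives all these rules and the graded promotion. It has a cut elimination procedure that preserves denotations. The model is fully abstract for it at all atom-free types.
\end{enumerate}
\end{mainthm}

The construction rests on two ideas. First, the sum of two grades should annihilate sums of solutions, and their product should annihilate \emph{products} of solutions. Second, if $\Sol_s$ is the space of solutions of the system $s$, we set
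\[
\oc_sA=\oc(\Sol_s\multimap A),\qquad \wn_sA=\wn(\Sol_s\otimes A).
\]
After a Laplace transform, $\Sol_s\multimap A$ is the space of $A$-valued entire functions modulo the symbols of $s$. Non-linear maps respect this congruence, and this fact replaces the chain rule.

Our model validates all the promotion-free reductions of~\cite{BKM} except the one between contraction and cocontraction. We show that this exception is forced. With that reduction, applying and solving an equation are mutually inverse in every model (Theorem~\ref{thm:collapse}). Once dereliction is graded, no cut elimination procedure can then be sound for a non-trivial model (Corollary~\ref{cor:nogo}). We also determine the reach of our promotion: it is compatible with a system with variable coefficients only if that system is equivalent to one with constant coefficients (Theorem~\ref{thm:constant}).

\subsection{Outline}
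Section~\ref{sec:back} recalls the background and proves the collapse theorem. Section~\ref{sec:semiring} defines the semiring. Section~\ref{sec:model} builds the model and proves parts (1) and (2) of the Main Theorem. Section~\ref{sec:calculus} gives the calculus and proves part (3). The conclusion discusses related work and the limits of the results.

\section{Differential and graded exponentials}\label{sec:back}

We write $\varphi;\psi$ for composition in diagrammatic order, and $\one$ for the tensor unit.

\subsection{K\"othe spaces as a semantics of $\DiLL$}
For a countable set $W$ and $E\subseteq\CC^W$, let $E^\bot$ be the set of $b\in\CC^W$ such that $\sum_i|a_ib_i|<\infty$ for all $a\in E$. A \emph{K\"othe space} $A$ consists of a countable set, its \emph{web}, and a space $E=E^{\bot\bot}$ of sequences on it. We write $a\in A$ for $a\in E$, and $\dia{a,b}=\sum_ia_ib_i$. A morphism $A\to B$ is a matrix $M$ with $\sum_{i,j}|M_{ij}a_ib_j|<\infty$ for all $a\in A$ and $b\in B^\bot$.

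We use the following results of Ehrhard~\cite{Ehr02}.
\begin{itemize}
\item K\"othe spaces form a $*$-autonomous category with finite biproducts, in which $\one=\bot=\CC$. A morphism out of a tensor product is determined by its values on pure tensors.
\item There is a linear exponential comonad $\oc$, with $\oc(A\times B)\cong\oc A\otimes\oc B$. The web of $\oc A$ consists of the finite multisets $\mu$ on the web of $A$. Its space is the biorthogonal of the \emph{Dirac vectors} $a^!=(a^\mu)_\mu$, for $a\in A$. A morphism out of $\oc A$ is determined by its values on these vectors, and
\begin{gather*}
\oc\varphi(a^!)=\varphi(a)^!,\quad \der(a^!)=a,\quad \p(a^!)=a^{!!},\\
\w(a^!)=1,\quad \contr(a^!)=a^!\otimes a^!,\quad \m(a^!\otimes b^!)=(a\otimes b)^!.
\end{gather*}
\item The \emph{entire maps} $A\to B$ are the functions $a\mapsto\varphi(a^!)$, for morphisms $\varphi:\oc A\to B$. They form a cartesian closed category with function spaces $\oc A\multimap B$. Morphisms, the map $a\mapsto a^!$ and the map $(a,b)\mapsto a\otimes b$ are entire.
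\item The costructural rules of $\DiLL$ are interpreted by $\bw=0^!$, by $\bc(a^!\otimes b^!)=(a+b)^!$, and by $\bd(a)=\frac{d}{d\varepsilon}(\varepsilon a)^!|_{\varepsilon=0}$. Derivatives of entire maps obey the Leibniz rule and the chain rule.
\end{itemize}

\subsection{Graded rules}
Let the grades range over a semiring, preordered by $s\leq s+t$. We call the following the \emph{graded rules}. Erasing the grades gives the exponential rules of $\DiLL$.
\begin{gather*}
\rl{\vdash\Gamma}{\vdash\Gamma,\wn_sA}{\w_I}\qquad
\rl{\vdash\Gamma,\wn_sA,\wn_tA}{\vdash\Gamma,\wn_{s+t}A}{\contr}\qquad
\rl{\vdash\Gamma,\wn_sA}{\vdash\Gamma,\wn_{s+t}A}{\der_I}\qquad
\rl{\vdash\Gamma,A}{\vdash\Gamma,\wn_1A}{\der}\\[1ex]
\rl{}{\vdash\oc_sA}{\bw_I}\qquad
\rl{\vdash\Gamma,\oc_sA\quad\vdash\Delta,\oc_tA}{\vdash\Gamma,\Delta,\oc_{s+t}A}{\bc}\qquad
\rl{\vdash\Gamma,\oc_sA}{\vdash\Gamma,\oc_{s+t}A}{\bd_I}\qquad
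\rl{\vdash\Gamma,A}{\vdash\Gamma,\oc_1A}{\bd}\\[1ex]
\rl{\vdash\wn_{r_1}A_1,\dots,\wn_{r_k}A_k,B}{\vdash\wn_{sr_1}A_1,\dots,\wn_{sr_k}A_k,\oc_sB}{\p}
\end{gather*}
The logic $\mathsf{IDiLL}$ of~\cite{BKM} has these rules without $\der$, $\bd$ and $\p$.

The first and last lines are modelled by a \emph{graded linear exponential comonad}~\cite{BGMZ,Kat}. This is a family of functors $\oc_s$ with natural maps
\begin{gather*}
\der:\oc_1A\to A,\quad \p_{s,t}:\oc_{st}A\to\oc_s\oc_tA,\quad \w_0:\oc_0A\to\one,\quad \contr_{s,t}:\oc_{s+t}A\to\oc_sA\otimes\oc_tA,\\
\m_s:\oc_sA\otimes\oc_sB\to\oc_s(A\otimes B),\quad \m^\one_s:\one\to\oc_s\one,\quad \der_{s,t}:\oc_{s+t}A\to\oc_sA.
\end{gather*}
The axioms are those of a linear exponential comonad, decorated with grades; they are listed in~\cite[Section~2]{LV}. In addition, the \emph{coercions} $\der_{s,t}$ must be functorial in the preorder and commute with the other maps. We write $\w_s$, $\bw_s$, $\bc_{s,t}$ and $\bd_{s,t}:\oc_sA\to\oc_{s+t}A$ for the maps interpreting $\w_I$, $\bw_I$, $\bc$ and $\bd_I$.

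\subsection{Additive splitting collapses the grades}
A model that is invariant under the reductions of~\cite[Section~3.2]{BKM} satisfies
\begin{gather}
\bw_s;\w_s=\id_\one,\qquad \bw_{s+t};\contr_{s,t}=\bw_s\otimes\bw_t,\qquad \bc_{s,t};\w_{s+t}=\w_s\otimes\w_t,\label{eq:weak}\\
\der_{s,t}=\contr_{s,t};(\id\otimes\w_t),\qquad \bd_{s,t}=(\id\otimes\bw_t);\bc_{s,t}.\label{eq:coer}
\end{gather}
A \emph{splitting} of $s_1+s_2=s_3+s_4$ is a tuple $(s_{13},s_{14},s_{23},s_{24})$ with $s_i=s_{i3}+s_{i4}$ for $i=1,2$ and $s_j=s_{1j}+s_{2j}$ for $j=3,4$. The reduction between contraction and cocontraction chooses a splitting. It gives
\begin{equation}\label{eq:split}
\bc_{s_1,s_2};\contr_{s_3,s_4}=(\contr_{s_{13},s_{14}}\otimes\contr_{s_{23},s_{24}});\sigma;(\bc_{s_{13},s_{23}}\otimes\bc_{s_{14},s_{24}}),
\end{equation}
where $\sigma$ exchanges the two middle factors.

A commutative monoid is \emph{positive} if $s+t=0$ implies $s=t=0$. A non-zero element is \emph{irreducible} if it is not a sum of two non-zero elements.

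\begin{thm}\label{thm:collapse}
Let the grades form a commutative monoid. In a symmetric monoidal category, assume \eqref{eq:weak}, \eqref{eq:coer} and the unit laws $\der_{s,0}=\bd_{s,0}=\id$.
\begin{enumerate}
\item If \eqref{eq:split} holds for every splitting, then $\der_{s,t}$ and $\bd_{s,t}$ are mutually inverse for all $s,t$.
\item Suppose that the monoid is positive, that $\bc$ is commutative, and that \eqref{eq:split} holds for at least one splitting of each equation. Then $\der_{0,t}$ and $\bd_{0,t}$ are mutually inverse for every irreducible $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Precompose \eqref{eq:split} with $\id\otimes\bw_{s_2}$ and postcompose it with $\id\otimes\w_{s_4}$. By \eqref{eq:weak} and \eqref{eq:coer},
\begin{equation}\label{eq:star}
\bd_{s_1,s_2};\der_{s_3,s_4}=\der_{s_{13},s_{14}};\bd_{s_{13},s_{23}}.
\end{equation}

(1) The splitting $(s,0,0,t)$ of $s+t=s+t$ gives $\bd_{s,t};\der_{s,t}=\id$ for all $s,t$. The splitting $(s,t,t,0)$ of $(s+t)+t=(s+t)+t$ then gives $\der_{s,t};\bd_{s,t}=\bd_{s+t,t};\der_{s+t,t}=\id$.

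(2) The only splitting of $0+t=0+t$ is $(0,0,0,t)$, so $\bd_{0,t};\der_{0,t}=\id$. The only splittings of $t+t=t+t$ are $(t,0,0,t)$ and $(0,t,t,0)$. Since $\bc$ is commutative, precomposition with the symmetry turns either instance of \eqref{eq:split} into the other. So both hold, and comparing the two instances of \eqref{eq:star} gives $\id=\der_{0,t};\bd_{0,t}$.
\end{proof}

\begin{cor}\label{cor:nogo}
Take a positive semiring in which $1$ is irreducible. Consider $\MALL$ with the graded rules and finite, possibly empty, sums of proofs. Take a model enriched in commutative monoids which satisfies $\bd;\der=\id$ and the hypotheses of either part of Theorem~\ref{thm:collapse}. If every proof has the denotation of a cut-free proof, then every atom denotes a zero object.
\end{cor}

\begin{proof}
Let $X$ be an atom. By positivity, a cut-free proof of $\vdash\wn_0X^\bot,X$ contains only sequents $\vdash\wn_0X^\bot,\dots,\wn_0X^\bot,X$. All its leaves are therefore empty sums, and it denotes $0$. Hence $\bd_{0,1};\der:\oc_0X\to X$ is $0$. As $\bd_{0,1}$ is invertible, $\der=0$, and so $\id_X=\bd;\der=0$.
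\end{proof}

\begin{rem}\label{rem:old}
The model of~\cite{BKM} uses a compactly supported fundamental solution of each $D$. None exists when $D$ is not constant, since its Laplace transform would be an entire inverse of a non-constant polynomial. One can instead transport the ungraded model along the isomorphism $D:\mathcal C^\infty/\ker D\to\mathcal C^\infty$. All grades are then isomorphic, as the theorem predicts.

That model also lets $D$ act on the argument: $\oc_D\R^n$ is the image of $D$ in $\oc\R^n$, up to signs. For $n\geq2$ and non-constant $D$, this subspace is not stable under linear changes of variables, so it does not come from a subfunctor of $\oc$. For this reason our equations have their own variables.
\end{rem}

\section{A semiring of differential systems}\label{sec:semiring}

We identify an operator with its symbol $P\in\CC[\xi]=\CC[\xi_1,\dots,\xi_n]$, and write $P(\partial)u$ for its action on a function $u(x)$. Composition is then multiplication. Monomials are ordered lexicographically, with $\xi_1>\dots>\xi_n$. Elements of $\D$ are normalised to have leading coefficient $1$.

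The function $e^{z\cdot x}$ solves $P(\partial)u=0$ exactly when $P(z)=0$. Multiplying two such functions adds their frequencies $z$. This suggests the following definition.

\begin{defi}
For irreducible algebraic subvarieties $V,W\subseteq\CC^n$, let $V\cdot W$ be the Zariski closure of $\{v+w\mid v\in V,\ w\in W\}$. Let $\Sy$ be the set of finite formal sums $s=V_1+\dots+V_k$ of irreducible subvarieties, with repetitions allowed and the product extended bilinearly. The \emph{system} of $s$ is the ideal
\[I_s=I(V_1)\cdots I(V_k)\subseteq\CC[\xi].\]
A function $u$ \emph{solves} $s$ if $P(\partial)u=0$ for all $P\in I_s$. An operator $D\in\D$ is sent to the sum of the hypersurfaces defined by its irreducible factors, counted with multiplicity.
\end{defi}

\begin{thm}\label{thm:semiring}
$\Sy$ is a commutative semiring with unit $1=\{0\}$. The monoid $(\D,\circ,\id)$ embeds in $(\Sy,+,0)$, with $I_D=(D)$. Moreover $I_0=\CC[\xi]$, $I_1=(\xi_1,\dots,\xi_n)$, $I_{s+t}=I_sI_t$, and
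\begin{equation}\label{eq:leibniz}
P\in I_{st}\quad\Longrightarrow\quad P(\xi+\eta)\in I_s(\xi)+I_t(\eta),
\end{equation}
where $I_s(\xi)$ and $I_t(\eta)$ are the ideals generated in $\CC[\xi,\eta]$.
\end{thm}

\begin{proof}
The variety $V\cdot W$ is irreducible, being the closure of an image of $V\times W$. Both bracketings of $U\cdot V\cdot W$ equal the closure of the set of sums $u+v+w$. So the irreducible subvarieties form a commutative monoid with unit $\{0\}$, and $\Sy$ is its monoid semiring over $\N$. The embedding of $\D$ is unique factorisation. The three formulas for ideals are immediate.

For \eqref{eq:leibniz}, write $s=\sum_iV_i$ and $t=\sum_jW_j$. Put $\mathfrak a_i=I(V_i)(\xi)$ and $\mathfrak b_j=I(W_j)(\eta)$. The ideal of $V_i\times W_j$ is $\mathfrak a_i+\mathfrak b_j$. Hence $P\mapsto P(\xi+\eta)$ sends $I(V_i\cdot W_j)$ into $\mathfrak a_i+\mathfrak b_j$. It therefore sends $I_{st}$ into
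\[
\prod_i\prod_j(\mathfrak a_i+\mathfrak b_j)\subseteq\prod_i\Bigl(\mathfrak a_i+\prod_j\mathfrak b_j\Bigr)\subseteq\prod_i\mathfrak a_i+\prod_j\mathfrak b_j.\qedhere
\]
\end{proof}

If $u$ solves $s$ and $v$ solves $t$, then $u+v$ solves $s+t$. Also $uv$ solves $st$, by \eqref{eq:leibniz}, because $P(\partial)(uv)$ is the restriction of $P(\partial_x+\partial_y)\,u(x)v(y)$ to $x=y$. For irreducible $V$ and $W$ this product is optimal: an operator that kills all products of solutions kills the exponential ones, so it lies in $I(V\cdot W)$. Note that $\Sy$ is positive and that $1$ is irreducible in it.

\begin{exa}
For $n=1$, the operators form a subsemiring with unit $\partial$. The product of $\prod_i(\partial-a_i)$ and $\prod_j(\partial-b_j)$ is the classical composed sum $\prod_{i,j}(\partial-a_i-b_j)$.

For $n=3$, the product of the systems $(\partial_1-\partial_2^2,\ \partial_3)$ and $(\partial_1-\partial_3^2,\ \partial_2)$ is the heat operator $\partial_1-\partial_2^2-\partial_3^2$. This is separation of variables.

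For $n\geq2$, the product of two operators often has system $0$. For instance, no non-zero LPDOcc kills all products of two harmonic functions. One has to leave $\D$ in any case. The unit of a coordinate-free product on $\D$ would be invariant under $\mathrm{GL}_n$, and the only invariant element is the additive zero $\id$.
\end{exa}

\section{A higher-order semantics}\label{sec:model}

\subsection{Division and the Cauchy problem}
Let $\Ent=(\oc\CC^n)^\bot$. This is the space of entire functions $f=\sum_\alpha f_\alpha\xi^\alpha$, with web $\N^n$. Let $\Ent(A)=\Ent\parr A=\oc\CC^n\multimap A$ be the space of entire maps $\CC^n\to A$. For an ideal $I\subseteq\CC[\xi]$, let $B_I\subseteq\N^n$ be the set of exponents that are not leading exponents of elements of $I$.

The next lemma is known~\cite{DM,Ape}. We prove it in the form that we need. It holds in any number of variables, as does Lemma~\ref{lem:cong}.

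\begin{lem}\label{lem:div}
Let $P_1,\dots,P_k$ be a Gr\"obner basis of $I$, with leading coefficients $1$. There are morphisms $N_I,Q_1,\dots,Q_k:\Ent\to\Ent$ such that
\[f=N_If+\sum_jP_j\,Q_jf.\]
The map $N_I$ is a projection onto the functions supported in $B_I$, and $N_I(Pf)=0$ for all $P\in I$. On polynomials these maps are the usual remainder and quotients.
\end{lem}

\begin{proof}
Let $\alpha_j$ be the leading exponent of $P_j$. Let $b\geq2$ be an integer larger than every exponent of a variable in the $P_j$. For $\lambda>1$, put $R_i=\lambda^{b^{n-i}}$ and $\|f\|=\sum_\alpha|f_\alpha|R^\alpha$. Reading exponents as numbers in base $b$, we get $R^\beta\leq R^{\alpha_j}/\lambda$ for every non-leading exponent $\beta$ of $P_j$. So for all large $\lambda$ and all $j$,
\[\|P_j-\xi^{\alpha_j}\|\leq\tfrac12R^{\alpha_j}.\]

Define linear maps $\nu$, $q_j$ and $T$ on monomials as follows, all unspecified values being $0$. If $\alpha\in B_I$, put $\nu\xi^\alpha=\xi^\alpha$. Otherwise take the least $j$ such that $\xi^{\alpha_j}$ divides $\xi^\alpha$, and put
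\[q_j\xi^\alpha=\xi^{\alpha-\alpha_j},\qquad T\xi^\alpha=\xi^{\alpha-\alpha_j}(\xi^{\alpha_j}-P_j).\]
These maps are bounded, $\|T\|\leq\frac12$, and $\id-T=\nu+\sum_jP_jq_j$. Set $U=\sum_{l\geq0}T^l$, $N_I=\nu U$ and $Q_j=q_jU$. The division formula follows. The map $N_I$ is the stated projection, because $T$ vanishes on functions supported in $B_I$.

These maps do not depend on $\lambda$, and they are bounded for every large $\lambda$. Each element of $\Ent^\bot$ is bounded by a multiple of $(R^\alpha)_\alpha$ for some such $\lambda$. Hence their matrices are morphisms.

The map $T$ lowers monomials in a well-order, so on polynomials the series is finite and performs the division algorithm. If $P\in I$ and $f$ is a polynomial, then $N_I(Pf)$ lies in $I$ and is supported in $B_I$, so it is $0$. The same holds for entire $f$ by continuity.
\end{proof}

By functoriality of $\parr$, these maps act on every $\Ent(A)$. They satisfy the same identities there and commute with all morphisms $A\to B$. Taking for $A$ a space of entire maps, we may divide in some variables and keep others as parameters. Division then commutes with multiplication by polynomials in the parameters.

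For $f,g\in\Ent(A)$, write $f\equiv_Ig$ if $f-g$ is a finite sum $\sum_jP_jh_j$ with $P_j\in I$ and $h_j\in\Ent(A)$. By Lemma~\ref{lem:div},
\begin{equation}\label{eq:normal}
f\equiv_IN_If,\qquad\text{and}\qquad f\equiv_Ig\iff N_If=N_Ig.
\end{equation}

\begin{lem}\label{lem:cong}
If $F:A\to B$ is entire and $f\equiv_Ig$, then $F\circ f\equiv_IF\circ g$.
\end{lem}

\begin{proof}
Write $f=g+\sum_{j=1}^kP_jh_j$. The map $G(\xi,z)=F\bigl(g(\xi)+\sum_jz_jh_j(\xi)\bigr)$ is entire on $\CC^n\times\CC^k$. Division by $(z_1,\dots,z_k)$ gives $G(\xi,z)=G(\xi,0)+\sum_jz_jG_j(\xi,z)$, with each $G_j$ entire. Now substitute $z_j=P_j(\xi)$.
\end{proof}

For a grade $s$, we write $B_s$, $N_s$ and $\equiv_s$ for the data attached to $I_s$. Let $\Ent_s$ be the restriction of $\Ent$ to the web $B_s$, and put $\Ent_s(A)=\Ent_s\parr A$. By \eqref{eq:normal}, $\Ent_s(A)$ represents the quotient of $\Ent(A)$ by $\equiv_s$. We have
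\[
\Ent_0(A)=0,\qquad \Ent_1(A)=A,\qquad N_1f=f(0),\qquad B_s\subseteq B_{s+t},\qquad N_sN_{s+t}=N_s.
\]
For $D\in\D$, we write $Q_D$ for the quotient by $D$, so that $f=N_Df+D\,Q_Df$. Since multiplication by $D$ is injective, $Q_D(Df)=f$ and $Q_DN_D=0$.

We now relate these spaces to differential equations. Identify $u\in\Ent^\bot$ with the function $u(x)=\sum_\alpha u_\alpha x^\alpha/\alpha!$. Then $\Ent^\bot$ is the space of entire functions of exponential type, and
\begin{equation}\label{eq:laplace}
\dia{P(\partial)u,f}=\dia{u,Pf},\qquad \dia{u,e^{x\cdot\xi}}=u(x).
\end{equation}
Let $\Sol(I)$ be the space of $u\in\Ent^\bot$ killed by $I$, and put $\Sol_s=\Sol(I_s)$.

\begin{prop}\label{prop:cauchy}
The map sending $u$ to its \emph{initial data} $(\partial^\alpha u(0))_{\alpha\in B_s}$ is a bijection from $\Sol_s$ to $\Ent_s^\bot$. Its inverse is the transpose of $N_s$. The same holds for any ideal.
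\end{prop}

\begin{proof}
By \eqref{eq:laplace}, $u$ solves $s$ if and only if it vanishes on all $Pf$ with $P\in I_s$. By Lemma~\ref{lem:div}, this means that $\dia{u,f}=\dia{u,N_sf}$ for all $f$. So $\Sol_s$ is the image of the transpose of the retraction $N_s:\Ent\to\Ent_s$.
\end{proof}

We identify $\Sol_s$ with the K\"othe space $\Ent_s^\bot$, so that $\Ent_s(A)=\Sol_s\multimap A$. If $D$ is monic of degree $k$ in $\partial_1$, its initial data amount to the usual Cauchy data $u,\dots,\partial_1^{k-1}u$ on the hyperplane $x_1=0$.

\subsection{The graded exponential}
Write $\tau_\xi f$ for the map $\eta\mapsto f(\xi+\eta)$, and $f\otimes g$ for the map $\xi\mapsto f(\xi)\otimes g(\xi)$.

\begin{defi}\label{def:model}
Put $\oc_sA=\oc\,\Ent_s(A)$, which is a composite of functors. The structural maps are
\begin{align*}
\der(f^!)&=f(0), & \p_{s,t}(f^!)&=\bigl(N_s[\xi\mapsto(N_t\tau_\xi f)^!]\bigr)^!,\\
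\w_s(f^!)&=1, & \contr_{s,t}(f^!)&=(N_sf)^!\otimes(N_tf)^!,\\
\m^\one_s(1)&=(N_s1)^!, & \m_s(f^!\otimes g^!)&=\bigl(N_s(f\otimes g)\bigr)^!,\\
\der_{s,t}(f^!)&=(N_sf)^!.
\end{align*}
The costructural maps are $\bw_s=0^!$, $\bc_{s,t}(f^!\otimes g^!)=(f+g)^!$, $\bd_{s,t}(f^!)=f^!$, and the usual codereliction $\bd:A\to\oc A=\oc_1A$.
\end{defi}

Each right-hand side is entire in $f$ and $g$, by cartesian closure. So these formulas define morphisms. They are natural, because $N_s$ is.

\begin{thm}\label{thm:model}
These maps form an $\Sy$-graded linear exponential comonad. The maps $\bc$ and $\bw$ form a graded commutative monoid. All the reductions of~\cite[Section~3.2]{BKM} other than \eqref{eq:split} hold as equations.
\end{thm}

\begin{proof}
We first build an ungraded comonad, and then take quotients of it.

\emph{The ungraded comonad.} Put $HA=\oc\,\Ent(A)$. Give it the structural maps of Definition~\ref{def:model} with every $N$ erased. Its axioms can be checked on Dirac vectors. The counit laws are $\tau_0f=f$ and $(\tau_\xi f)(0)=f(\xi)$. Coassociativity is $\tau_\eta\tau_\xi=\tau_{\xi+\eta}$. The functor is symmetric monoidal, because the pointwise tensor product is associative, symmetric and unital. The maps $\der$ and $\p$ are monoidal, because evaluation and translation preserve this product and its unit.

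The maps $\contr$ and $\w$ copy and erase Dirac vectors, and $\p$, $\m$ and $\m^\one$ preserve Dirac vectors. So $(\contr,\w)$ is a commutative comonoid, its maps are monoidal, and $\p$ is a comonoid morphism. Finally, $\contr$ and $\w$ are coalgebra morphisms. Indeed, both $\p;H\contr$ and $\contr;(\p\otimes\p);\m$ send $f^!$ to $[\xi\mapsto(\tau_\xi f)^!\otimes(\tau_\xi f)^!]^!$, and both $\p;H\w$ and $\w;\m^\one$ send it to $1^!$. Thus $H$ is a linear exponential comonad.

\emph{The quotients.} The natural maps $\kappa_s=\oc N_s:HA\to\oc_sA$ are split epimorphisms. Let $\Phi$ be an expression built from variables, $\one$, $\otimes$ and the $\oc_s$. Let $\Phi^H$ be obtained by replacing each $\oc_s$ by $H$. The $\kappa_s$ induce a natural split epimorphism $\kappa_\Phi:\Phi^H\to\Phi$. We claim that each structural map $\varphi:\Phi\to\Psi$ satisfies
\begin{equation}\label{eq:descent}
\kappa_\Phi;\varphi=\varphi^H;\kappa_\Psi,
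\end{equation}
where $\varphi^H$ is the corresponding map of $H$, or the identity if $\varphi$ is a coercion.

For $\der$, $\w$, $\m^\one$, $\contr$ and the coercions, this follows from $N_1f=f(0)$ and $N_sN_{s+t}=N_s$. For $\m$, it says that $N_sf\otimes N_sg\equiv_sf\otimes g$, which is a case of Lemma~\ref{lem:cong}.

For $\p$, we must show that $N_s[\xi\mapsto(N_t\tau_\xi f)^!]$ depends only on the class of $f$ modulo $\equiv_{st}$. Let $f\equiv_{st}g$. By \eqref{eq:leibniz}, there are entire $h_i,h'_j$ with
\[
(f-g)(\xi+\eta)=\sum_iP_i(\xi)h_i(\xi,\eta)+\sum_jP'_j(\eta)h'_j(\xi,\eta),\qquad P_i\in I_s,\quad P'_j\in I_t.
\]
Apply $N_t$ in the variable $\eta$. It kills the second sum and commutes with the $P_i(\xi)$. Hence $\xi\mapsto N_t\tau_\xi f$ and $\xi\mapsto N_t\tau_\xi g$ are congruent modulo $I_s$, as entire maps into $\Ent_t(A)$. They remain congruent after composition with $a\mapsto a^!$, by Lemma~\ref{lem:cong}. The claim follows from \eqref{eq:normal}.

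Property \eqref{eq:descent} is stable under composition and tensor product. By naturality, it is also stable under applying $\oc_s$ and under substituting expressions for variables. So both sides $\varphi,\psi:\Phi\to\Psi$ of any graded axiom satisfy it. Erasing the grades turns the axiom into an axiom of $H$ or a trivial identity, so $\varphi^H=\psi^H$. Hence $\kappa_\Phi;\varphi=\kappa_\Phi;\psi$, and $\varphi=\psi$.

\emph{The costructural maps.} The monoid laws are those of addition of functions. Apart from \eqref{eq:split} and permutations of independent rules, the reductions in question are \eqref{eq:weak}, \eqref{eq:coer}, $\der_{s,t};\w_s=\w_{s+t}$, $\bw_s;\bd_{s,t}=\bw_{s+t}$ and $\bd;\der=\id$. The last holds for $\oc$, and the others are immediate on Dirac vectors.
\end{proof}

By Lemma~\ref{lem:cong}, the promotion at grade $s$ of a morphism $\varphi:\bigotimes_i\oc_{r_i}A_i\to B$ is
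\begin{equation}\label{eq:prom}
\textstyle\bigotimes_if_i^!\ \longmapsto\ \Bigl(N_s\bigl[\xi\mapsto\varphi\bigl(\bigotimes_i(N_{r_i}\tau_\xi f_i)^!\bigr)\bigr]\Bigr)^!.
\end{equation}
For example, take $n=1$ and promote an entire map $F$. At grade $\partial^2$ we get its tangent map $a+b\xi\mapsto F(a)+F'(a)b\,\xi$. At grade $\partial\circ(\partial-h)$, with $h\neq0$, the derivative is replaced by $(F(a+hb)-F(a))/h$.

\subsection{Applying and solving equations}
The maps $\der_{s,t}$ and $\bd_{s,t}$ are images under $\oc$ of linear maps. By Proposition~\ref{prop:cauchy}, the transposes of these linear maps act on solutions. For $\der_{s,t}$ we get the inclusion $\Sol_s\subseteq\Sol_{s+t}$. For $\bd_{s,t}$ we get the map that sends a solution $v$ of $s+t$ to the solution of $s$ with the same initial data on $B_s$. Equation~\eqref{eq:split} is replaced by
\[
(\bc_{s_1,s_2};\contr_{s_3,s_4})(f^!\otimes g^!)=(N_{s_3}f+N_{s_3}g)^!\otimes(N_{s_4}f+N_{s_4}g)^!.
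\]
Thus four Cauchy problems take the place of the four parts of a splitting.

For $D\in\D$, we also define natural maps $\bd_D:\oc_sA\to\oc_{s+D}A$ and $\der_D:\oc_{s+D}A\to\oc_sA$ by
\[\bd_D(f^!)=\bigl(N_{s+D}(Df)\bigr)^!,\qquad \der_D(f^!)=(N_sQ_Df)^!.\]
They have the meaning intended in~\cite{Ker,BKM}: the codereliction applies the operator, and the dereliction solves the equation.

\begin{thm}\label{thm:solve}
Let $s,t\in\Sy$ and $D\in\D$.
\begin{enumerate}
\item On solutions, $\bd_D$ is the map $v\mapsto D(\partial)v$ from $\Sol_{s+D}$ to $\Sol_s$. The map $\der_D$ sends $u\in\Sol_s$ to the unique $v\in\Sol_{s+D}$ such that $D(\partial)v=u$ and $v$ has zero initial data on $B_D$. We have $\bd_D;\der_D=\id$.
\item There is a natural isomorphism $\oc_{s+D}A\cong\oc_DA\otimes\oc_sA$.
\item Say that $\oc_s$ \emph{coerces} to $\oc_t$ if some morphism $\varphi:\oc_s\one\to\oc_t\one$ satisfies $\der_{s,t};\varphi=\der_{t,s}$. This holds if and only if $I_s\subseteq I_t$.
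\end{enumerate}
\end{thm}

\begin{proof}
Since $I_{s+D}=D\,I_s$ and $Q_D(Dh)=h$, we have
\begin{equation}\label{eq:quot}
f\equiv_{s+D}g\ \Longrightarrow\ Q_Df\equiv_sQ_Dg.
\end{equation}

(1) For $v\in\Sol_{s+D}$, the function $D(\partial)v$ solves $s$, and $\dia{v,N_{s+D}(Df)}=\dia{v,Df}=\dia{D(\partial)v,f}$. For $u\in\Sol_s$, define $v$ by $\dia{v,f}=\dia{u,Q_Df}=\dia{u,N_sQ_Df}$ for all $f\in\Ent$. It solves $s+D$ by \eqref{eq:quot}. The identity $Q_D(Df)=f$ gives $D(\partial)v=u$, and $Q_DN_D=0$ shows that its initial data on $B_D$ vanish. Uniqueness is Proposition~\ref{prop:cauchy}. Finally, $N_sQ_DN_{s+D}(Df)=N_sf$ by \eqref{eq:quot}.

(2) Consider the maps
\[f\mapsto(N_Df,\ N_sQ_Df),\qquad (g,h)\mapsto g+N_{s+D}(Dh)\]
between $\Ent_{s+D}(A)$ and $\Ent_D(A)\times\Ent_s(A)$. The composite starting from $(g,h)$ is the identity, by the computations in (1). The other composite is the identity because $f\equiv_{s+D}N_Df+D\,N_sQ_Df$. Now apply $\oc$, which turns products into tensor products.

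(3) If $I_s\subseteq I_t$, then $N_tN_s=N_t$, and $\varphi=\oc N_t$ works. Conversely, suppose that $\varphi$ exists. Let $P\in I_s$ and $f=N_{s+t}P$. Then $\der_{s,t}$ takes the same value on $f^!$ and on $0^!$, so $\der_{t,s}$ does too. Thus $N_tP=0$. Since the quotients of $P$ are polynomials, $P\in I_t$.
\end{proof}

Theorems~\ref{thm:semiring}, \ref{thm:model} and~\ref{thm:solve} prove parts (1) and (2) of the Main Theorem.

\begin{rem}
With promotion, the differential at $0$ can be expressed through these operations. As maps $\oc A\to\oc A$,
\[\der;\bd\;=\;\bd_{\partial_1};\,\p_{1+\partial_1,1};\,\der_{\partial_1};\,\der,\]
where $1+\partial_1$ is the sum in $\Sy$. Indeed, the right side sends $a^!$ to the coefficient of $\xi_1$ in $(\xi_1a)^!$, which is $\bd(a)$.
\end{rem}

\subsection{Why the coefficients are constant}
The conclusion of~\cite{BKM} proposes operators with variable coefficients as grades. Let $\mathcal L$ be any family of linear differential operators with entire coefficients, and let $C\subseteq\Ent^\bot$ be its space of solutions of exponential type. For $f,g\in\Ent(A)=\Ent^\bot\multimap A$, write $f\sim g$ if $f$ and $g$ agree on $C$. Our promotion acts by composition with entire maps. So we call $\mathcal L$ \emph{compatible with promotion} if $f\sim g$ implies $F\circ f\sim F\circ g$ for every entire $F$.

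\begin{thm}\label{thm:constant}
The family $\mathcal L$ is compatible with promotion if and only if $C=\Sol(I)$ for some ideal $I$ of operators with constant coefficients.
\end{thm}

\begin{proof}
If $C=\Sol(I)$, then $\sim$ is $\equiv_I$, by Proposition~\ref{prop:cauchy} and \eqref{eq:normal}. So Lemma~\ref{lem:cong} applies.

Conversely, assume compatibility and let $J\subseteq\Ent$ be the annihilator of $C$. For $f\in\Ent$ and $g\in J$ we have $(f,g)\sim(f,0)$. Taking for $F$ the multiplication $\CC^2\to\CC$ gives $fg\in J$, so $J$ is an ideal.

For $L=\sum_\alpha a_\alpha(x)\partial^\alpha$ in $\mathcal L$ and $y\in\CC^n$, put $L_y=\sum_\alpha a_\alpha(y)\xi^\alpha$. By \eqref{eq:laplace}, $\dia{u,L_ye^{x\cdot\xi}}=(L_y(\partial)u)(x)$. For $x=y$ this is $(Lu)(y)$, so $L_ye^{y\cdot\xi}\in J$. Multiplying by $e^{(x-y)\cdot\xi}$ shows that $L_y(\partial)u=0$ for all $u\in C$. In the other direction, if all the $L_y(\partial)$ kill $u$, then $(Lu)(y)=0$ for all $y$. Hence $C=\Sol(I)$, where $I$ is generated by the $L_y$.
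\end{proof}

\section{A sequent calculus}\label{sec:calculus}

The graded rules alone cannot express all the values of their own cuts. For $n\geq2$ and non-constant $D$, the map $\bd_{D,1};\der_{1,D};\der:\oc_DX\to X$ sends $f^!$ to $f(0)$. But $1\not\leq D$, so every cut-free proof of $\vdash\wn_DX^\bot,X$ denotes $0$, as in Corollary~\ref{cor:nogo}. We therefore make the decomposition of $\oc_s$ visible in the syntax.

\subsection{Formulas and proofs}
The formulas of the logic $\SDiLL$ are those of propositional linear logic, with two more modalities $[s]A$ and $\dia sA$ for each $s\in\Sy$. We put
\[([s]A)^\bot=\dia sA^\bot,\qquad \oc_sA=\oc[s]A,\qquad \wn_sA=\wn\dia sA.\]
Atoms denote arbitrary K\"othe spaces. We set $\sem{[s]A}=\Ent_s(\sem A)$ and $\sem{\dia sA}=\Sol_s\otimes\sem A$. Thus $\dia sA$ is a type of $A$-valued solutions of $s$.

A \emph{context} $\Theta$ is a finite set of declarations $\xi:s$, where the $\xi$ are disjoint blocks of $n$ variables. Let $\CC[\Theta]$ be the ring of polynomials in these variables, and let $I_\Theta$ be the sum of the ideals $I_s(\xi)$. A \emph{term} is an element $e\in\CC[\Theta]^n$. We write $\Theta\models e:s$ if $P(e)\in I_\Theta$ for all $P\in I_s$. In this notation, \eqref{eq:leibniz} reads
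\[\xi:s,\ \eta:t\models\xi+\eta:st.\]

Sequents have the form $\Theta\vdash\Gamma$. Formulas contain no variables of $\Theta$. The \emph{ordinary rules} leave $\Theta$ unchanged. They are the atomic axiom, cut, the rules of $\MALL$, nullary and binary mix, and the ungraded rules $\w,\contr,\der,\p,\bw,\bc,\bd$. There are four more rules:
\begin{gather*}
\rl{\Theta,\xi:s\vdash\Gamma,A}{\Theta\vdash\Gamma,[s]A}{[s]}\qquad\qquad
\rl{\Theta\vdash\Gamma,A\qquad\Theta\models e:s}{\Theta\vdash\Gamma,\dia sA}{\dia s_e}\\[1ex]
\rl{\Theta\vdash\Gamma\quad\cdots\quad\Theta\vdash\Gamma}{\Theta\vdash\Gamma}{\mathsf{sum}_{P_1,\dots,P_k}}\qquad\qquad
\rl{\Theta,\xi:s\vdash\Gamma}{\Theta\vdash\Gamma}{\sol_{D,e}}
\end{gather*}
Here $k\geq0$, $P_i\in\CC[\Theta]$, $D\in\D$ and $e\in\CC[\Theta]^n$. A proof is \emph{closed} if the context of its conclusion is empty.

A proof $\pi$ of $\Theta\vdash\Gamma$ denotes an entire map $\sem\pi$ from valuations $\theta$ of $\Theta$ to the par of the formulas of $\Gamma$. Ordinary rules act separately at each $\theta$. Each acts by an entire map of its premises. This is clear for the linear and multilinear ones. For promotion, the map is given by the usual proof of $\oc(\wn\Gamma\parr A)\vdash\wn\Gamma\parr\oc A$.

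For a premise $\pi$ in context $\Theta,\xi:s$, put $\widetilde\pi(\theta)=N_s[\xi\mapsto\sem\pi(\theta,\xi)]$. Let $\mathrm{ev}_z\in\Ent_s^\bot$ be evaluation at $z\in\CC^n$. At $\theta$, the new rules denote
\begin{align*}
[s]&:\ \widetilde\pi(\theta), & \dia s_e&:\ \mathrm{ev}_{e(\theta)}\otimes\sem\pi(\theta),\\
\mathsf{sum}&:\ \textstyle\sum_iP_i(\theta)\sem{\pi_i}(\theta), & \sol_{D,e}&:\ \bigl(Q_D\widetilde\pi(\theta)\bigr)(e(\theta)).
\end{align*}
In the first line, the factor $\Ent_s$ or $\Ent_s^\bot$ is attached to $A$ by the canonical maps.

We write $\pi\simeq\pi'$ if $\sem\pi\equiv_{I_\Theta}\sem{\pi'}$. For closed proofs this is equality of denotations.

\begin{lem}\label{lem:syntax}
Every rule preserves $\simeq$. Unused declarations can be added to a proof without changing its values. If $\pi$ proves $\Theta,\xi:s\vdash\Gamma$ and $\Theta\models e:s$, then $\pi[e/\xi]$ proves $\Theta\vdash\Gamma$, and its denotation is congruent modulo $I_\Theta$ to $\theta\mapsto\widetilde\pi(\theta)(e(\theta))$.
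\end{lem}

\begin{proof}
If $\pi\simeq\pi'$ in context $\Theta,\xi:s$, then $\widetilde\pi\equiv_{I_\Theta}\widetilde{\pi'}$. Indeed, $N_s$ kills multiples of elements of $I_s$ and commutes with multiplication by $\CC[\Theta]$. The value of every rule is an entire function of $\theta$ and of the vectors $\sem{\pi_i}(\theta)$ or $\widetilde\pi(\theta)$. So Lemma~\ref{lem:cong} gives the first claim. The second is an immediate induction.

Substituting $e$ for $\xi$ maps $I_{\Theta,\xi:s,\Theta'}$ into $I_{\Theta,\Theta'}$, so it preserves all side conditions. By induction, $\sem{\pi[e/\xi]}(\theta)=\sem\pi(\theta,e(\theta))$. By Lemma~\ref{lem:div}, the difference $\sem\pi(\theta,\xi)-\widetilde\pi(\theta)(\xi)$ is a sum $\sum_jP_j(\xi)h_j(\theta,\xi)$ with $P_j\in I_s$. Since $P_j(e)\in I_\Theta$, the last claim follows.
\end{proof}

Axioms on compound formulas are obtained by the usual expansion, and denote identities. For $[s]A$, the expansion is $\dia s_\xi$ followed by $[s]$.

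\subsection{The graded rules and promotion}

\begin{prop}\label{prop:derived}
All the graded rules, and the maps $\der_D$ and $\bd_D$, are derivable in $\SDiLL$ with the denotations of Section~\ref{sec:model}. The derivations of $\w_I,\contr,\der_I,\der$ and $\p$ do not use $\sol$.
\end{prop}

\begin{proof}
Starting from the axiom $\vdash A^\bot,A$, we build three proofs.
\begin{itemize}
\item In context $\xi:s$, apply $\dia{s+t}_\xi$ and then $[s]$. This proves $[s+t]A\vdash[s]A$ and denotes $N_s$.
\item In context $\zeta:t,\ \xi:s$, apply $\dia s_\xi$, then $\sol_{D,\zeta}$, then $\mathsf{sum}_{P(\zeta)}$, then $[t]$. This proves $[s]A\vdash[t]A$ and denotes $f\mapsto N_t(P\,Q_Df)$.
\item In context $\xi:s,\ \eta:r$, apply $\dia{sr}_{\xi+\eta}$ and then $[r]$. This proves $[sr]A\vdash[r]A$ in context $\xi:s$, and denotes $f\mapsto N_r\tau_\xi f$.
\end{itemize}
Ordinary dereliction and promotion apply the functor $\oc$ to each of these proofs.

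The first then gives $\der_I$. Since $Q_\id$ is the identity, the second gives $\bd_I$, $\bd_D$ and $\der_D$. Graded contraction is two uses of $\der_I$ followed by an ordinary contraction. Graded cocontraction is two uses of $\bd_I$ followed by an ordinary cocontraction. The rules $\w_I$ and $\bw_I$ are ordinary ones. The rule $\der$ is $\dia1_0$ followed by a dereliction, and $\bd$ is $[1]$ followed by a codereliction.

For promotion, add a declaration $\xi:s$ to the premise. Cut each $\wn_{r_i}A_i$ against the image under $\oc$ of the third proof, taken at $A_i^\bot$. This gives $\xi:s\vdash\wn_{sr_1}A_1,\dots,\wn_{sr_k}A_k,B$. Then apply $[s]$ and an ordinary promotion. The denotation is \eqref{eq:prom}.
\end{proof}

\subsection{The cut elimination procedure}
The empty sum proves every sequent, so the content of cut elimination lies in the preservation of denotations.

\begin{thm}\label{thm:cut}
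A terminating syntactic procedure transforms every proof $\pi$ of $\SDiLL$ into a cut-free proof $\pi'\simeq\pi$ of the same sequent. If $\pi$ does not use $\sol$, neither does $\pi'$.
\end{thm}

We say that a formula $A$ is \emph{eliminable} if, in every context, a cut on $A$ between cut-free proofs can be transformed into an equivalent cut-free proof.

We shall use the following observation. Suppose that a formula is not principal in a rule, and that this rule is not a promotion. Then composing on that formula with a linear map, which may depend on $\theta$, commutes with the rule. For ordinary rules and sums this is linearity and naturality. For $\dia s_e$, $[s]$ and $\sol$, it is the naturality of $\mathrm{ev}$, $N_s$ and $Q_D$.

Consider a proof of $\Theta\vdash\Delta,(\wn A^\bot)^k$, with $k$ \emph{marked} occurrences of $\wn A^\bot$. Evaluating on Dirac vectors, we view its denotation as an entire map $F(a_1,\dots,a_k)$ of $a_i\in\sem A$. We leave $\theta$ implicit. In the next lemma, denotations are taken modulo $I_\Theta$.

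\begin{lem}\label{lem:exp}
Let $\rho$ be a cut-free proof of $\Theta\vdash\Delta,(\wn A^\bot)^k$ denoting $F$.
\begin{enumerate}
\item[(a)] For each $l\geq0$, one can construct a cut-free proof of $\Theta\vdash\Delta,(\wn A^\bot)^{kl}$ denoting $F\bigl(\sum_{j=1}^la_{1j},\dots,\sum_{j=1}^la_{kj}\bigr)$.
\item[(b)] If $k=1$, one can construct a cut-free proof of $\Theta\vdash\Delta,\wn A^\bot,A^\bot$ denoting $(a,b)\mapsto F'(a)b$.
\item[(c)] Suppose that $A$ is eliminable. Let $\pi$ be a cut-free proof of $\Theta\vdash\wn\Gamma,A$ denoting $G$. One can construct a cut-free proof of $\Theta\vdash\Delta,(\wn\Gamma)^k$ denoting $F(G(y_1),\dots,G(y_k))$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part is an induction on the height of $\rho$, for all contexts and markings.

Suppose first that no marked occurrence is principal in the last rule. Transform the premises that contain marked occurrences, and apply the same rule. In (c), if the rule binds a variable, add its declaration to $\pi$. Each of the three operations is a composition with a linear map, so this is correct for all rules other than promotion.

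A promotion sends $F_0$ to $a\mapsto F_0(a)^!$. This commutes with the substitutions in (a) and (c), and the new context still consists of $\wn$-formulas. So the same step is correct in these two parts. In (b), let $\rho_0$ be the premise of the promotion, and let $\rho_0'$ be its transform. Take $\bc(\p(\rho_0),\bd(\rho'_0))$ and contract the two copies of the context. This is correct by the chain rule
\[\tfrac{d}{d\varepsilon}F_0(a+\varepsilon b)^!\big|_{\varepsilon=0}=\bc\bigl(F_0(a)^!\otimes\bd(F_0'(a)b)\bigr).\]

Now suppose that a marked occurrence is principal. There are three cases.

\emph{Weakening.} The map $F$ is constant in this argument. In (a) and (c), transform the premise, and then weaken by $l$ copies of $\wn A^\bot$ or by $\wn\Gamma$. In (b), take the empty sum.

\emph{Contraction.} The map $F$ is a diagonal of the denotation of the premise. In (a) and (c), mark both contracted occurrences, transform the premise, and contract the corresponding new formulas in pairs. In (b), transform the premise once for each of the two occurrences, contract, and add the results. This is the Leibniz rule.

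\emph{Dereliction.} The map $F$ is linear in this argument. In (a), transform the premise. Then take the sum over $1\leq j\leq l$ of the proofs that introduce the $j$-th copy of $\wn A^\bot$ by dereliction and the others by weakening. In (b), weaken the premise by $\wn A^\bot$. In (c), transform the premise, cut its formula $A^\bot$ against $\pi$, and use that $A$ is eliminable.

In every case, Lemma~\ref{lem:syntax} allows us to replace a subproof by an equivalent one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We show by induction on size that every formula is eliminable. Removing topmost cuts one at a time then proves the theorem, by Lemma~\ref{lem:syntax}.

Consider a cut between cut-free proofs $\pi$ and $\rho$. Suppose that the cut formula is not principal in the last rule of one of them, and that this rule is not a promotion. We can then \emph{commute} the cut, by moving it to each premise of that rule that contains the cut formula. If the rule binds a variable, we add its declaration to the other proof. By the observation above, this preserves the denotation.

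\emph{The cut formula is not exponential.} Neither proof ends with a promotion. We use a secondary induction on the sum of the heights. By commuting, we may assume that the cut formula is principal on both sides. The cases of atoms and of $\MALL$ connectives are the usual ones. In the remaining case, $\pi$ ends with $[s]$ applied to $\pi_0$, and $\rho$ ends with $\dia s_e$ applied to $\rho_0$. Replace the cut by a cut between $\pi_0[e/\xi]$ and $\rho_0$. It is on a smaller formula, and it is equivalent by Lemma~\ref{lem:syntax}.

\emph{The cut formula is $\oc A$ in $\pi$ and $\wn A^\bot$ in $\rho$.} We know that $A$ is eliminable. We use a secondary induction on the height of $\pi$, for all $\rho$ at once. If $\oc A$ is not principal in the last rule of $\pi$, that rule is not a promotion, and we commute. Otherwise there are four cases, each handled by Lemma~\ref{lem:exp}.
\begin{itemize}
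\item For $\bw$, the cut denotes $F(0)$. Apply (a) with $l=0$.
\item For $\bc(\pi_1,\pi_2)$, apply (a) with $l=2$. Cut the result against $\pi_1$ and eliminate this cut, then do the same with $\pi_2$. Both proofs have smaller height than $\pi$.
\item For $\bd(\pi_0)$, apply (b), and then (a) with $l=0$. The result denotes $F'(0)$. Cut it against $\pi_0$ on $A$.
\item For $\p(\pi_0)$, apply (c).
\end{itemize}
The procedure only copies, erases or substitutes into existing $\sol$ rules, which gives the last assertion.
\end{proof}

\subsection{Full abstraction}
A cut-free proof with no formula in its conclusion uses only mix, $\mathsf{sum}$ and $\sol$. It therefore evaluates to a polynomial of $\CC[\Theta]$, by ring operations, polynomial division and substitution. This polynomial is its denotation, by Lemma~\ref{lem:div}.

Let $\pi$ and $\rho$ be closed proofs of $A$ and $A^\bot$. We define $\mathrm{obs}(\pi,\rho)\in\CC$ by cutting them, eliminating the cuts, and evaluating. This is a finite algebraic computation that does not refer to the model.

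\begin{thm}\label{thm:full}
Let $A$ be an atom-free formula, and let $\pi,\pi'$ be closed proofs of $A$. Then $\sem\pi=\sem{\pi'}$ if and only if $\mathrm{obs}(\pi,\rho)=\mathrm{obs}(\pi',\rho)$ for every closed proof $\rho$ of $A^\bot$. Each coordinate of $\sem\pi$ is such an observation.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cut}, $\mathrm{obs}(\pi,\rho)=\dia{\sem\pi,\sem\rho}$. So it suffices to show, for every atom-free $B$, that each basis vector $\mathbf e_i$ of $\sem B$ is the denotation of a closed proof. We use induction on $B$.

The webs of the additive units are empty. For $\one$ use its rule, and for $\bot$ use nullary mix followed by its rule. For $\otimes$ and $\oplus$, use the introduction rules. For $\parr$, use binary mix first. For $\with$, pair with an empty sum.

Let $\mu=[i_1,\dots,i_k]$ be a multiset. For $\oc B$, apply $\bd$ to proofs of the $\mathbf e_{i_j}$, and combine the results with $\bc$ and $\bw$. This gives a positive integer multiple of $\mathbf e_\mu$, which we rescale. For $\wn B$, apply $\der$ to these proofs, and combine the results with mix, $\contr$ and $\w$. This gives $\mathbf e_\mu$.

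Finally, let $\alpha\in B_s$, and take a proof of $\mathbf e_i$ in context $\xi:s$. For $[s]B$, multiply it by $\xi^\alpha$ and apply $[s]$. For $\dia sB$, apply $\dia s_\xi$ and then $\sol_{\xi^\alpha,0}$. Both proofs denote $\mathbf e_{(\alpha,i)}$, because $N_s\xi^\alpha=\xi^\alpha$ and $(Q_{\xi^\alpha}f)(0)=f_\alpha$.
\end{proof}

Proposition~\ref{prop:derived} and Theorems~\ref{thm:cut} and~\ref{thm:full} complete the proof of the Main Theorem.

\begin{exa}
Every closed proof of $\dia s\one$ denotes a solution of $s$, whatever higher-order lemmas it uses, and cut elimination computes its initial data. Take $n=2$ and the heat operator $D=\xi_1-\xi_2^2$, so that $N_Df=f(\xi_2^2,\xi_2)$. Start from $\xi:D\vdash\one$, and apply $\dia D_\xi$ and then $\sol_{\id,(0,k)}$. The result denotes $f\mapsto f(k^2,k)$. This is the solution $e^{k^2x_1+kx_2}$, with initial value $e^{kx_2}$.
\end{exa}

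\section{Conclusion}

Differential operators can grade full higher-order classical linear logic, with composition as the sum of grades and the differential as the unit. The product of grades comes from the product of solutions. The resulting model distinguishes the operators, which no model of the splitting reduction can do.

\subsection{Related work}
The problem, the graded rules, and the reading of dereliction and codereliction as solving and applying come from~\cite{Ker,BKM}. The authors of~\cite{BKM} also suggest a Laplace transform, studied categorically by Kerjean and Lemay~\cite{KL24}, and an indexing in the style of bounded linear logic. Our bound variables follow~\cite{GSS}. Monoid semirings appear as grades in~\cite{GS,BP}.

Lemay and Vienney~\cite{LV} define graded differential categories, and Vienney~\cite{Vie} adds an order on the grades. Their main examples grade by polynomial degree. The bialgebra law of~\cite{LV} sums over all splittings, so it escapes Theorem~\ref{thm:collapse} in another way. Our model does not satisfy that law, since $\bc;\contr$ preserves Dirac vectors.

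Ehrhard and Walch~\cite{EW} extend functors $\mathbb D\multimap(-)$ to non-linear maps when $\mathbb D$ is a $\oc$-coalgebra, and obtain derivatives and finite differences in this way. Our promotion is based on the same mechanism, with solution spaces as the coalgebras. Wallbridge~\cite{Wal} composes the exponential with a jet comonad, which resembles our ungraded comonad $H$. Neither work grades the exponential by equations.

Division of entire functions by polynomial ideals is due to Djakov and Mitiagin~\cite{DM}, and was studied with Gr\"obner bases by Apel~\cite{Ape}. Our choice of initial data goes back to Riquier. The steps in Lemma~\ref{lem:exp} are those of $\DiLL$~\cite{ER,Pag,Ehr18}. Full abstraction through definable basis vectors follows the method of~\cite{BCEM}.

\subsection{Other perspectives}
Our solutions are entire functions of exponential type. For a single operator they are dense among all smooth solutions~\cite{Mal}. The same solving rules cannot be expected on all smooth functions, since for $n\geq2$ the Laplacian has no continuous linear right inverse on $\mathcal C^\infty(\R^n)$~\cite{MTV}. A smooth semantics for hyperbolic operators remains to be found.

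We have proved termination for one strategy, and have not studied strong normalisation. Finally, Theorem~\ref{thm:constant} concerns only promotion by composition on the frequency side. It shows that grading by operators with variable coefficients will need a different promotion.

\end{document}
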